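\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\MDS}{MDS}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\chr}{char}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[The field size]{The field size of list decodable MDS codes of fixed redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 94B05, 51E21; Secondary 14G15}

\keywords{MDS codes, list decoding, higher order MDS codes, Reed--Solomon codes, arcs,
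concurrent secants}

\begin{abstract}
We study the smallest field over which an MDS code of length $n$ and fixed redundancy can be
list decoded beyond half of its distance. For redundancy three we prove that its size has order $n^2$
for every list size $L\geq 3$, by an explicit construction. For arbitrary redundancy and radius
we determine the order of magnitude for all sufficiently large constant list sizes.
The case of redundancy three and $L=2$, a question of Brakensiek, Dhar and Gopi, remains open;
we show that in large characteristic the rational points of a curve of bounded degree cannot
answer it positively over a quadratic extension. We also lower the field size of
$\MDS(3)$ codes of dimension four from $O(n^7)$ to $O(n^5)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cC\subset K^n$ be a linear MDS code of redundancy $r$ over a finite field $K$; that is, $\cC$ is the
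kernel of an $r\times n$ matrix any $r$ columns of which are independent. It is
\emph{$(w,L)$--list decodable} if every Hamming ball of radius $w$ contains at most $L$ codewords.
For $2w\leq r$ this holds with $L=1$. In the range $r/2<w<r$ the size of the lists is no longer
a function of the parameters: it depends on the position of the columns, and a small field forces them into
special position. We wish to determine
$$\kappa(n;r,w,L),$$
the smallest order of a field which carries a $(w,L)$--list decodable MDS code of length $n$ and redundancy $r$.
Throughout, $r,w,L$ are fixed and $n\to\infty$.

The first case is $(r,w)=(3,2)$, for which we write $\kappa_L(n)$. Here the columns are $n$ points of $\P^2(K)$,
no three on a line, and one requires that any other point of the plane lies on at most $L$ of their secants.

This problem belongs to the theory of higher order MDS codes, introduced by Brakensiek, Gopi and Makam
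\cite{BGM} for maximally recoverable tensor codes, and by Roth \cite{Roth} for codes meeting the
generalized Singleton bound of Shangguan and Tamo \cite{ST}. The configurations with $L=2$ are exactly the
$\MDS(3)$ codes of dimension three. One has $\kappa_L(n)=\Omega(n^2)$ for every $L$. A random choice
of the points leads only to the exponent $(2L+1)/(L-1)$, which is always larger than $2$.
Brakensiek, Dhar and Gopi \cite{BDG} proved $\kappa_2(n)=O(n^3)$ and asked whether $\kappa_2(n)=O(n^2)$.
Their bound was extended to all characteristics, with better constants, by Feneux, Neri and Santonastaso
\cite{FNS} and by Pavese and Riet \cite{PR}. In all three articles the points are taken from a curve over $\F_q$,
mapped into the plane over $\F_{q^3}$. As far as we know, no exponent below $3$ was available for $L\leq 4$,
and the order of $\kappa_L(n)$ was not known for any $L$.

We show that a curve mapped into the plane over $\F_{q^2}$ gives the optimal order as soon as $L\geq 3$, and
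that for such constructions the boundary lies between $L=3$ and $L=2$.\\

\noindent {\bf Theorem.} {\it The following facts hold:

\vspace{2mm}

(A) \ $\kappa_L(n)=\Theta(n^2)$ for every $L\geq 3$. The upper bound is attained by explicit Reed--Solomon
codes, in any prescribed characteristic (see Theorem \ref{th:three}).

\vspace{2mm}

(B) \ For any $r/2<w<r$ there exists $L_0$ such that $\kappa(n;r,w,L)=\Theta(n^{w/(r-w)})$ for every $L\geq L_0$
(see Theorem \ref{th:general}).

\vspace{2mm}

(C) \ Let a curve of bounded degree over $\F_q$ be mapped into $\P^2$ by a non--constant map of bounded degree over
$\F_{q^2}$. If the characteristic is large, the image of its rational points never satisfies the condition with $L=2$,
even after a small positive proportion of them is removed (cf. Theorem \ref{th:curves}).

\vspace{2mm}

(D) \ There are explicit $\MDS(3)$ codes of length $n$ and dimension four over fields of size $O(n^5)$
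(cf. Theorem \ref{th:four}).}

\vspace{2mm}

In (D) the previous bound was $O(n^7)$, and the lower bound is $\Omega(n^3)$; both are from \cite{BDG}.
We emphasize that the question of \cite{BDG} itself is not decided here: (C) excludes only one class of
constructions, and $\kappa_2(n)$ is still known only to lie between the orders $n^2$ and $n^3$.
For $L=2$ we do improve the known length over fields whose order is the square of a prime, see
(\ref{prop:cubic}).

The evaluation points $y+\theta/y$ used in (A) and (D) are those of \cite{FNS}. The device of forcing a relation
among the points of a bad configuration, and then choosing a set on which it has no solution, appears in
\cite{BDG,FNS}, and earlier in Zirilli's arcs on cubic curves \cite{Zi}. Part (B) uses the random polynomial
method of Bukh and Conlon \cite{Bu,BC}.

\section{Preliminaries}

Here we fix the notation and record the lower bounds. In the whole article $F=\F_q$, and $g$ is a generator
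of $F^*$. When $K$ is an extension of $F$, its norm is denoted by $N$.

\subsection{Lists and syndromes}\label{ss:lists}

Let $\cC=\ker H$. The codewords within distance $w$ from a word $u$ correspond to the vectors $e$ of weight $\leq w$ with
$He=Hu$. Hence $\cC$ is $(w,L)$--list decodable if and only if each \emph{syndrome} $\sigma\in K^r$ has at most $L$
preimages of weight $\leq w$. In this case $\binom nw(|K|-1)^w\leq L|K|^r$, therefore
\begin{equation}\label{eq:packing}
\kappa(n;r,w,L)=\Omega(n^{w/(r-w)}).
\end{equation}

For $X\subset K$ let $H_r(X)$ be the matrix with columns $v(x)=(1,x,\ldots,x^{r-1})$, $x\in X$. Its kernel
$\cC_r(X)$ is a (generalized) Reed--Solomon code; it is MDS of redundancy $r$. List decodability is preserved
if $X$ is replaced by a subset.

\subsection{Arcs and their secants}\label{ss:arcs}

Assume that $r=3$. The columns of $H$ form an \emph{arc}, i.e. a subset of $\P^2(K)$ without three collinear points.
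A \emph{secant} is a line through two of its points. A syndrome which is zero, or a multiple of a column, has only
one preimage of weight $\leq 2$. For any other syndrome these preimages correspond to the secants through it.
Thus $\cC$ is $(2,L)$--list decodable if and only if
\begin{equation}\label{eq:cond}
\mbox{every point outside the arc lies on at most $L$ secants.}
\end{equation}
Notice that the secants through such a point have pairwise disjoint pairs of endpoints.

Fix a secant. The $\binom{n-2}{2}$ secants which have no endpoint in common with it meet it in its $|K|-1$ points outside the arc. Hence
(\ref{eq:cond}) implies, as in \cite[Proposition 2.3]{FNS} for $L=2$,
\begin{equation}\label{eq:lower}
\binom{n-2}{2}\leq (L-1)(|K|-1).
\end{equation}

For a pair $\{a,b\}$ we always write $s=a+b$ and $p=ab$; similarly $s_i,p_i$ belong to $\{a_i,b_i\}$.
Given three pairs and three functions $f,f',f''$ of a pair, $|f,f',f''|$ is the determinant whose $i$-th row
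consists of their values at the $i$-th pair.

\section{The case $L=3$}

In this section $K=\F_{q^2}$, the bar denotes conjugation over $F$, and $\theta\in K\setminus F$.
For $y\in F^*$ we set $x_y=y+\theta/y$. These elements are distinct, since $1,\theta$ are independent over $F$.

\subsection{The conic associated with a point}

The secant through $v(x)$ and $v(x')$ contains the point $O=(\alpha:-\beta:\gamma)$ if and only if
$\alpha xx'+\beta(x+x')+\gamma=0$. For $a,b\in F^*$ one has
$$x_ax_b=\frac{(p-\theta)^2+\theta s^2}{p},\qquad x_a+x_b=\frac{s(p+\theta)}{p}.$$
Hence the secant of the pair $\{a,b\}$ contains $O$ if and only if $(1:s:p)$ is a zero of the non--zero
quadratic form
\begin{equation}\label{eq:G}
G(z,s,p)=\alpha\big((p-\theta z)^2+\theta s^2\big)+\beta s(p+\theta z)+\gamma pz.
\end{equation}
Being $F$--rational, this point is then a zero of $\overline G$ too.

\begin{lemma}\label{lem:product}
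Assume that $G$ and $\overline G$ have no common factor, and that they vanish at four distinct points
$(1:s_i:p_i)$. Then $p_1p_2p_3p_4=N(\theta)^2$.
\end{lemma}
\begin{proof}
By B\'ezout's theorem the four points form the whole intersection, and they are simple. Therefore there is a constant
$c\neq 0$ such that
$$\Res(G,\overline G,\ell)=c\prod_{i=1}^4\ell(1,s_i,p_i)$$
for every linear form $\ell$. If $\ell$ is one of the variables, the left hand side is the resultant of the two binary forms
obtained by setting it equal to zero. (For both facts see \cite[Chapter 3]{CLO}. No sign occurs, since
the product of the degrees is even.)

Set $h(U,V)=\alpha U^2+\beta UV+\alpha\theta V^2$. Then
$$G(0,s,p)=h(p,s),\qquad G(z,s,0)=\theta\, h(s,z).$$
The choice $\ell=z$ gives $c=\Res(h,\overline h)$, while $\ell=p$ gives
$c\,p_1p_2p_3p_4=\theta^2\overline\theta^2\Res(h,\overline h)$.
\end{proof}

\begin{lemma}\label{lem:factor}
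Assume that $G$ and $\overline G$ have a common factor. Then $G$ vanishes at no more than two members of any
family of pairwise disjoint pairs $\{a,b\}\subset F^*$ with $a+b\neq 0$.
\end{lemma}
\begin{proof}
The greatest common divisor of $G$ and $\overline G$ is stable under conjugation, so it can be chosen with
coefficients in $F$. If it has degree two, we may rescale $G$ so that its coefficients are in $F$.
Among them are $\alpha,\alpha\theta,\beta,\beta\theta$. Hence $\alpha=\beta=0$, and $G=\gamma pz$ vanishes at no pair.

Otherwise $G=\ell\ell'$, where $\ell=u_0p+u_1s+u_2z$ has coefficients in $F$, while $\ell'=u_0'p+u_1's+u_2'z$ is not
proportional to such a form. The line $\ell'=0$ has at most one $F$--rational point. It remains to show that
$\ell$ vanishes at no more than one of our pairs.

By (\ref{eq:G}), the coefficients of $s^2$, $z^2$, $sz$ in $G$ are $\theta$ times those of $p^2$, $s^2$, $sp$
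respectively. This reads as
$$\begin{pmatrix}\theta u_0&-u_1&0\\ 0&\theta u_1&-u_2\\ \theta u_1&\theta u_0-u_2&-u_1\end{pmatrix}
\begin{pmatrix}u_0'\\u_1'\\u_2'\end{pmatrix}=0.$$
The determinant of the matrix is $\theta(u_0u_2-u_1^2)(\theta u_0-u_2)$, and it must vanish. If $\theta u_0=u_2$, then
$u_0=u_2=0$, and $\ell=u_1s$ vanishes at none of the pairs. Assume that $u_0u_2=u_1^2$. If $u_0=0$, then $\ell=u_2z$,
with the same conclusion. If $u_0\neq0$, then $u_0\,\ell(1,s,p)=(u_0a+u_1)(u_0b+u_1)$, and only one of the
pairs can contain $-u_1/u_0$.
\end{proof}

\subsection{The construction}

\begin{proposition}\label{prop:three}
Let $Y\subset F^*$ be a set in which no two distinct elements have sum zero, and no eight distinct elements have
product $N(\theta)^2$. Set $X=\{x_y\,|\,y\in Y\}$. Then $\cC_3(X)$ is $(2,3)$--list decodable.
\end{proposition}
\begin{proof}
Assume that four secants pass through a point $O$ outside the arc. They come from four disjoint pairs in $Y$,
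which provide four distinct common zeros of $G$ and $\overline G$. By (\ref{lem:factor}) these forms are coprime.
By (\ref{lem:product}) the product of the eight elements is $N(\theta)^2$, a contradiction.
\end{proof}

\begin{theorem}\label{th:three}
Let $q$ be a prime power. A $(2,3)$--list decodable code $\cC_3(X)$ of length $n$ exists over $\F_{q^2}$ in
each of the following cases:

(a) $q\geq 8n+2$;

(b) $q\geq 4n+1$ and $q\equiv 5\pmod 8$.

\noindent In particular, for every fixed $L\geq 3$,
$$\Big(\frac{1}{2(L-1)}+o(1)\Big)n^2\leq \kappa_L(n)\leq (16+o(1))\,n^2.$$
\end{theorem}
\begin{proof}
(a) There are $q+1$ elements of norm one, so we can choose $\theta\notin F$ with $N(\theta)=1$. Take
$Y=\{g,g^2,\ldots,g^n\}$. A product of eight elements of $Y$ is $g^e$ with $0<e\leq 8n<q-1$, hence it is not $1$.
The square of the quotient of two distinct elements is $g^e$ with $0<|e|<q-1$, hence the quotient is not $-1$.

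(b) Let $\theta$ be a generator of $K^*$, and let $Y$ consist of $n$ fourth powers of $F^*$. Neither $-1$ nor
$N(\theta)^2$ is a fourth power in $F$.

In both cases (\ref{prop:three}) applies. The last statement follows from (\ref{eq:lower}), from (b), and from the prime
number theorem for arithmetic progressions.
\end{proof}

\section{The case $L=2$}

We keep the notation $K=\F_{q^2}=F\oplus F\theta$. The two components of an element of $K$, or of a function or
power series with coefficients in $K$, will be denoted by $\re$ and $\im$.

\subsection{A construction over every quadratic extension}

For a general finite field $K$, the largest known arcs satisfying (\ref{eq:cond}) with $L=2$ have order
$(|K|\log|K|)^{1/5}$, see \cite{NW} and the introduction of \cite{FNS}. The algebraic constructions of \cite{BDG,FNS,PR}
need a subfield of index at least three. Index two already yields the exponent $1/4$.

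\begin{proposition}\label{prop:cubic}
$\P^2(\F_{q^2})$ contains an arc of $(1+o(1))\sqrt{q/6}$ points which satisfies (\ref{eq:cond}) with $L=2$.
\end{proposition}
\begin{proof}
Choose $\theta\notin F$ of norm one. By \cite{Si}, the interval $[1,(q-2)/6]$ contains a set $J$ of
$(1+o(1))\sqrt{q/6}$ integers whose pairs have distinct sums. Consider the points $(y:y^2:y^3+\theta)$, where
$y=g^j$, $j\in J$. The line with coefficients $(p^2-\theta s,\,\theta-ps,\,p)$ takes at such a point the
value $(y-a)(y-b)(py+\theta)$. Hence it is the secant of $\{a,b\}$, and the points form an arc.

Assume that the secants of three disjoint pairs are concurrent. With $\delta=|1,s,p|$ this means that
$$\delta\,\theta^2+\big(|p^2,1,p|+|s,ps,p|\big)\,\theta+p_1p_2p_3\,\delta=0.$$
If $\delta\neq0$, then $p_1p_2p_3=N(\theta)=1$, which is impossible by the range of $J$. So $\delta=0$, and the
middle coefficient vanishes as well. The $p_i$ are distinct, hence $s_i=\alpha+\beta p_i$ for some $\alpha,\beta\in F$.
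Then the middle coefficient is $(1-\alpha\beta)\,|1,p,p^2|$. Thus $\alpha\beta=1$, and
$\beta(a_i-\alpha)(b_i-\alpha)=\beta p_i-s_i+\alpha=0$ for all $i$. This contradicts the disjointness.
\end{proof}

\subsection{Two first variations}\label{ss:var}

The next computation prepares the proof of (C). We assume that $\chr F>7$. For a triple $\Psi$ of polynomials in
$\tau$ set
$$\ell(a,b)=\frac{\Psi(a)\times\Psi(b)}{b-a},\qquad
D[\Psi]=\det\big(\ell(a_1,b_1),\ell(a_2,b_2),\ell(a_3,b_3)\big).$$
For the conic $\Psi_0=(1,\tau,\tau^2)$ one has $\ell=(p,-s,1)$; we write $D_0=D[\Psi_0]$. Consider
$$\rho_2=(0,\,2\tau^3,\,\tau^4),\qquad \rho_3=(20\tau^3,\,5\tau^4,\,2\tau^5),$$
and for $k=2,3$ let $D_k$ be the coefficient of $\eta$ in $D[\Psi_0+\eta\rho_k]$. These are polynomials in the six
variables $a_i,b_i$ with integral coefficients.

\begin{lemma}\label{lem:var}
Let $k\in\{2,3\}$ and let $q$ be large. Then $D_0$ and $D_k$ have a common zero in $F^6$, with distinct non--zero
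coordinates, at which their differentials are independent.
\end{lemma}
\begin{proof}
We work on the open set where $a_i\neq b_i$ and $\Pi:=|1,p,p^2|\neq0$. There the hypersurface $D_0=0$ is smooth, it is given by
$s_i=\alpha+\beta p_i$, and $(\alpha,\beta,p_1,p_2,p_3)$ are \'etale coordinates on it.

Let $(\lambda_0,\lambda_1,\lambda_2)$ be the coefficient of $\eta$ in $\ell$, and set
$E=\beta\lambda_0+\lambda_1+\alpha\lambda_2$. Add to the middle entry of each $\ell(a_i,b_i)$ the first entry multiplied by $\beta$ and the last
multiplied by $\alpha$. On $D_0=0$ it becomes $\eta E+O(\eta^2)$, hence $D_k=|1,p,E|$ there.

For $k=2$ one finds $\lambda=(ps^2-3p^2,\ 2sp-s^3,\ 2s^2-2p)$. Using $s=\alpha+\beta p$ we get
$E=\alpha s^2-\beta p^2$, therefore
$$D_2=\beta(\alpha\beta-1)\,\Pi\qquad\mbox{on }D_0=0.$$
This has a simple zero at the pairs $\{\pm1\},\{\pm2\},\{\pm3\}$, where $\alpha=\beta=0$.

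For $k=3$ one finds $\lambda=(2ps^3-9p^2s,\ 18p^2+6s^2p-2s^4,\ 5s^3-30sp)$, and
$E=3(\alpha s^3-s^2p-7\alpha sp+6p^2)$. As a polynomial in $p$, $E/3$ has the coefficient $\beta^2(\alpha\beta-1)$ at $p^3$,
and $3(\alpha\beta-1)(\alpha\beta-2)$ at $p^2$. Since $|1,p,p^3|=(p_1+p_2+p_3)\Pi$, we obtain
$$D_3=3(\alpha\beta-1)\big(\beta(s_1+s_2+s_3)-6\big)\,\Pi\qquad\mbox{on }D_0=0.$$
Take $a_i=1+u_i$ and $b_i=1+\mu/u_i$, where $\mu=-(\sum_i u_i)/(\sum_i u_i^{-1})$. These are six distinct non--zero
rational functions of $u_1,u_2,u_3$. Hence, for large $q$, we can choose $u_i\in F$ such that their values
are defined, distinct and non--zero, and $\mu\neq0$. Then $s_i=1-\mu+p_i$, so the $p_i$ are distinct, $\beta=1$ and
$\alpha\beta-1=-\mu\neq0$. Moreover $\sum_i s_i=6$. Thus $D_3$ vanishes at this point, and its derivative with respect to $p_1$ does not.
\end{proof}

\subsection{Curves of bounded degree}

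\begin{theorem}\label{th:curves}
For every $d\geq2$ there exist $c>0$ and $q_0$ with the following property. Assume that $q\geq q_0$ and $\chr F>2d^2$.
Let $C\subset\A^2$ be an absolutely irreducible curve over $F$ of degree $\leq d$. Let
$\varphi=(\varphi_0,\varphi_1,\varphi_2)$ be polynomials of degree $\leq d$ over $\F_{q^2}$ which define a
non--constant rational map from $C$ to $\P^2$. Let $Y\subset C(F)$ be a set on which $\varphi\neq0$, with
$|C(F)\setminus Y|\leq cq$. Then $\varphi(Y)$ is not an arc satisfying (\ref{eq:cond}) with $L=2$.
\end{theorem}
\begin{proof}
All the varieties and rational functions below have degrees bounded in terms of $d$, and the implied constants depend
only on $d$. We use the estimates of Lang and Weil \cite{LW}: a variety of dimension $e$ has $O(q^e)$ points over $F$,
and it has $q^e+O(q^{e-1/2})$ if it is absolutely irreducible and defined over $F$. In particular, $\varphi(Y)$ has at least three points.
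So we may assume that the image of $C$ is not a line, i.e. the $\varphi_j$ are linearly independent on $C$.
We proceed in several steps.

(a) \emph{The differential equation.} Let $t$ be a coordinate of $\A^2$ which is not constant on $C$. It is separating,
since $d<\chr F$; derivatives are taken with respect to $t$. At a smooth point of $C$, the orders of vanishing
of the linear combinations of the $\varphi_j$ are three distinct integers in $[0,d^2]$. They are distinct modulo $\chr F$,
hence the Wronskian $W$ of the $\varphi_j$ is not zero. Thus the $\varphi_j$ satisfy a monic linear equation of order three,
with coefficients in $K(C)$, in which the second derivative has coefficient $-W'/W$. The substitution
$\psi=W^{-1/3}\varphi$ transforms it into
\begin{equation}\label{eq:ode}
\psi'''+A\psi'+B\psi=0,\qquad A,B\in K(C).
\end{equation}
We distinguish three cases:
$$\mbox{(I) }\im A\neq0;\qquad \mbox{(II) }\im A=0,\ \im B\neq0;\qquad \mbox{(III) }\im A=\im B=0.$$
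Choose a smooth point $o\in C(F)$ at which $t-t(o)$ is a local parameter and $W(o)\neq0$; then $A$ and $B$ are regular
at $o$. In case (I) we also require $\im A(o)\neq0$, and in case (II) $\im B(o)\neq0$. Only $O(1)$ points are excluded.
We may assume that $t(o)=0$. Normalize the cube root so that $\psi=(W/W(o))^{-1/3}\varphi\in K[[t]]^3$. After a linear
change of the $\varphi_j$ over $K$, which does not affect $A$ and $B$, we have $\psi\equiv(1,t,t^2)$ modulo $t^3$.

(b) \emph{Rescaling.} Write $A=A_0+A_1t+\cdots$ and $B=B_0+\cdots$. Then (\ref{eq:ode}) gives
\begin{align*}
\psi_0&=1-B_0t^3/6+O(t^4),\\
\psi_1&=t-A_0t^3/6-(A_1+B_0)t^4/24+O(t^5),\\
\psi_2&=t^2-A_0t^4/12-(2A_1+B_0)t^5/60+O(t^6).
\end{align*}
Hence $\Psi(\tau):=(\psi_0(\ep\tau),\,\ep^{-1}\psi_1(\ep\tau),\,\ep^{-2}\psi_2(\ep\tau))\in K[\tau][[\ep]]^3$ has the form
$$\Psi=\Psi_0-\frac{A_0}{12}\rho_2\,\ep^2-\frac{A_1\rho+B_0\rho_3}{120}\,\ep^3+O(\ep^4),
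\qquad \rho=(0,5\tau^4,4\tau^5).$$
Set $D=D[\Psi]$. Then $\re D=D_0+O(\ep)$, and
$$\im D=\begin{cases}
-\frac{1}{12}\im(A_0)\,D_2\,\ep^2+O(\ep^3)&\mbox{in case (I)},\\[1mm]
-\frac{1}{120}\im(B_0)\,D_3\,\ep^3+O(\ep^4)&\mbox{in case (II)}.
\end{cases}$$
Apply Hensel's lemma to the pair $(\re D,\ \ep^{-k}\im D)$, where $k=2$, respectively $k=3$, at the point given by
(\ref{lem:var}). We get a zero $\xi\in F[[\ep]]^6$ of $D$, whose coordinates are distinct and non--zero modulo $\ep$,
and at which $\re D$ and $\im D$ have independent differentials over $F((\ep))$.

In case (III) the equation (\ref{eq:ode}) shows recursively that the coefficients of $\psi$ of order less than $\chr F$ lie in
$F$. Then $\varphi_j\overline\varphi_0-\overline\varphi_j\varphi_0$ vanishes at $o$ to order greater than $2d^2$, hence it
vanishes on $C$. So the same rational map is given by $\re(\overline\varphi_0\varphi)$, which has coefficients in $F$.
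In this case we replace $\varphi$ by this triple, and $\psi$ by $\psi/\psi_0\in F[[t]]^3$. Now $D=D_0+O(\ep)$ has
coefficients in $F$. Hensel's lemma provides a zero $\xi$ with distinct non--zero coordinates modulo $\ep$, at which $dD\neq0$.

(c) \emph{Counting.} Consider the function
$$\cD=\det\big(\varphi(c_1)\times\varphi(c_2),\ \varphi(c_3)\times\varphi(c_4),\ \varphi(c_5)\times\varphi(c_6)\big)$$
on $C^6$. Let $V\subset C^6$ be the $F$--scheme $\re\cD=\im\cD=0$ (in case (III) the second equation is void).
Let $P\in C^6(F((\ep)))$ be the point centred at $(o,\ldots,o)$ with $t$--coordinates $\ep\xi$.
Under the substitution $t=\ep\tau$, the function $\cD$ becomes the product of $D$ with a unit, a power of $\ep$, and
$\prod_i(b_i-a_i)$. This factor does not vanish at $\xi$. Hence, by (b), $P$ is a smooth point of $V$, and $V$ has
dimension $e=4$ there (in case (III), $e=5$).

Let $V_0$ be the connected component of the smooth locus of $V$ through which $P$ factors. Its field of constants
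embeds in $F((\ep))$, so it equals $F$. Therefore $V_0$ is absolutely irreducible, and $|V_0(F)|=q^e+O(q^{e-1/2})$.

At $P$ the six vectors $\varphi(c_i)$ are pairwise independent. Hence this fails only on a proper closed subset of
$V_0$, which has $O(q^{e-1})$ points over $F$. Each coordinate of $\ep\xi$ is transcendental over $F$. Hence none of the six
projections $V_0\to C$ is constant, and each of their fibres has $O(q^{e-1})$ points over $F$. So at most $O(cq^e)$ points of $V_0(F)$
lie outside $Y^6$. For small $c$ and large $q$ we obtain six distinct points of $\varphi(Y)$ which form three concurrent secants.
If $\varphi(Y)$ is an arc, their common point is outside it.
\end{proof}

\begin{remark}
The map $\varphi$ need not be injective. Hence (\ref{th:curves}) also covers subsets such as the cosets of a
subgroup of bounded index in $F^*$. In particular, it applies to the set of all fourth powers from (\ref{th:three})(b).
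Thus, in large characteristic, $3$ is the least list size which can be reached by the sets of (\ref{th:curves}).
The theorem says nothing about arbitrary subsets of positive density of a curve, nor about varieties of higher dimension.
\end{remark}

\section{Codes of dimension four}

\subsection{The criterion}

Let $M$ be a generator matrix of an MDS code of dimension $k$. For a set $A$ of columns let $M_A$ be their span. The code is
$\MDS(3)$ if all the intersections $M_{A_1}\cap M_{A_2}\cap M_{A_3}$ have the same dimension as for a generic matrix.
By \cite[\S 2]{BDG} this is equivalent to the following: the intersection is zero whenever
\begin{equation}\label{eq:crit}
\begin{array}{c}
|A_i|\leq k-1,\qquad \sum_i|A_i|=2k,\qquad A_1\cap A_2\cap A_3=\emptyset,\\[1mm]
|A_i\cap A_j|+|A_l|\leq k\quad\mbox{for }\{i,j,l\}=\{1,2,3\}.
\end{array}
\end{equation}

\subsection{Extensions of degree five}

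The next proof extends the argument given for $k=3$ in \cite[Theorem 3.6]{FNS}. For $k=4$ the relevant polynomial has degree six,
but it has a linear factor which can be removed.

\begin{theorem}\label{th:four}
Assume that $q\geq 10n+2$. Let $\theta\in\F_{q^5}\setminus F$ have norm one, and set
$X=\{g^i+\theta g^{-i}\,|\,1\leq i\leq n\}$. Then the rows of $H_4(X)$ generate an $\MDS(3)$ code.
\end{theorem}
\begin{proof}
We index the columns by $Y=\{g,\ldots,g^n\}$ and write $x_y=y+\theta/y$. In (\ref{eq:crit}) we may assume that
$|A_1|=|A_2|=3$ and $A_3=\{a,b\}$. For $i=1,2$ set $f_i(Z)=\prod_{y\in A_i}(Z-x_y)$. The hyperplane $M_{A_i}$ is the kernel
of the linear form which sends $v(x)$ to $f_i(x)$. Hence we have to verify that
\begin{equation}\label{eq:four}
f_1(x_a)f_2(x_b)-f_1(x_b)f_2(x_a)\neq0.
\end{equation}
If $a\in A_1$, then $a\notin A_2$ and $b\notin A_1$ by (\ref{eq:crit}), so exactly one of the two terms vanishes. By symmetry,
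we may assume that $a,b\notin A_1\cup A_2$. We cancel the factors coming from $A_1\cap A_2$. The remaining sets
$B_1=A_1\setminus A_2$ and $B_2=A_2\setminus A_1$ are disjoint, and have the same size $j\in\{1,2,3\}$.

Replace $\theta$ by a variable $T$. Since $x_a-x_y=(a-y)(1-T/ay)$, what is left of (\ref{eq:four}) is the value at $\theta$ of
$$\Delta(T)=e\prod_{z\in S}(1-T/z)-e'\prod_{z\in S'}(1-T/z),\qquad e,e'\in F^*,$$
where $S=aB_1\sqcup bB_2$ and $S'=bB_1\sqcup aB_2$ are multisets.

We claim that $\Delta\neq0$. Otherwise $S=S'$. Since $aB_1$ is disjoint from $aB_2$, we get $aB_1=bB_1$, hence $(a/b)^j=1$.
This is impossible, because $a\neq b$ and $3n<q-1$.

By its antisymmetry in $x_a$ and $x_b$, the polynomial $\Delta$ is divisible by $x_a-x_b$. So $\Delta=(1-T/ab)\,\Delta_1$, with
$0\neq\Delta_1\in F[T]$ of degree $\leq 2j-1$. Assume that $\Delta_1(\theta)=0$. As $\theta$ has degree five, we must have $j=3$, and $\Delta_1$
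is a scalar multiple of the minimal polynomial of $\theta$. Its constant term divided by its leading coefficient is then $-N(\theta)=-1$.

On the other hand, $S$ and $S'$ have the same product $\pi=(ab)^3\prod_{y\in B_1\cup B_2}y$. So $\Delta$ has the constant term
$e-e'$, and the coefficient $(e-e')/\pi$ at $T^6$. Therefore the above quotient is $-\pi/ab$, and $\pi/ab=1$. But $\pi/ab$ is a
product of ten elements of $Y$, i.e. a power of $g$ with exponent between $10$ and $10n<q-1$. This is a contradiction.
\end{proof}

\begin{remark}
The dual of an $\MDS(3)$ code is $\MDS(3)$, see \cite{BGM,Roth}. Hence the bound $O(n^5)$ holds for dimension $n-4$ as well.
\end{remark}

\section{Arbitrary redundancy}

\subsection{A dichotomy}

We will use the following consequence of the Lang--Weil estimates.

\begin{lemma}\label{lem:BC}{\cite[\S 2]{BC}}
For every $M$ there exists $c_M$ such that the following holds for all large $q$. Let $V$ and $V'$ be subvarieties of an affine space
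of dimension $\leq M$, each defined over $F$ by at most $M$ polynomials of degree $\leq M$. Then $|V(F)\setminus V'(F)|$ is either
at most $c_M$ or at least $q/2$.
\end{lemma}

\subsection{The bound (\ref{eq:packing}) is attained}

\begin{theorem}\label{th:general}
Assume that $r/2<w<r$, and set $m=r-w$. There exists $L_0$ such that, for all large $q$, the field $K=\F_{q^w}$ contains a set $X$ with
$|X|\geq q^m/2$ for which $\cC_r(X)$ is $(w,L_0)$--list decodable. Consequently,
$\kappa(n;r,w,L)=\Theta(n^{w/(r-w)})$ for every $L\geq L_0$.
\end{theorem}
\begin{proof}
Set $t=rw+1$. Let $f$ be a uniformly random polynomial over $K$ in $m$ variables, of degree $\leq tw$, and take $X=f(F^m)$.
By interpolation, the values of $f$ at any $tw$ distinct points are independent and uniform in $K$. Since $w>m$, the expected
number of pairs of points of $F^m$ with equal values is at most $q^{2m-w}/2\leq q^{m-1}/2$. Hence $|X|\geq q^m/2$ with probability at
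least $1-1/q$.

Fix $\sigma\in K^r$ and $1\leq j\leq w$. We call $(y_1,\ldots,y_j)\in(F^m)^j$ a \emph{solution} if the $f(y_i)$ are distinct, and
$\sigma=\sum_ie_i\,v(f(y_i))$ for some $e_i\in K^*$. The $e_i$ are then unique. Let $Z$ be the number of solutions. If we identify $K$ with
$F^w$ and regard the $e_i$ as additional variables, then (\ref{lem:BC}) applies, with $M$ depending only on $r$. Thus $Z\leq c_M$ or $Z\geq q/2$.

Next we bound the expectation of $Z^t$. Consider $t$ tuples, each consisting of $j$ distinct points, and reveal the values of $f$
on them, one tuple after the other. Assume that the current tuple contains $u$ points which did not occur earlier, and set
$u'=\min(u,m)$. Reveal its values at all but $u'$ of these points. If the tuple is to be a solution, the set of the remaining $u'$ values
is uniquely determined. Indeed, two different sets would give a non--trivial linear relation among at most $j+u'\leq r$ distinct vectors $v(x)$.
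Hence the conditional probability of a solution is at most
$$u'!\,q^{-wu'}\leq w!\,q^{-mu},$$
where we used $m\leq w$ and $u\leq w$. The $u$ new points can be chosen in at most $q^{mu}$ ways, and the number of patterns of
coincidences among the $tj$ points is bounded in terms of $r$. Therefore the expectation of $Z^t$ is $O(1)$.

By Markov's inequality, $Z\geq q/2$ has probability $O(q^{-t})$. There are $wq^{rw}$ pairs $(\sigma,j)$. So, with probability $1-O(1/q)$,
one has $Z\leq c_M$ for all of them. Every vector of weight $j$ with syndrome $\sigma$ comes from a solution. Hence
$\cC_r(X)$ is $(w,L_0)$--list decodable with $L_0=1+wc_M$, cf. (\ref{ss:lists}).

Finally, for given $n$ take the least power $q$ of $2$ with $q^m\geq2n$, and pass to a subset of $X$. Then $|K|=O(n^{w/m})$, which matches
(\ref{eq:packing}).
\end{proof}

\begin{remark}
The above proof is not constructive, and its $L_0$ is large. For $(r,w)=(3,2)$, Theorem \ref{th:three} shows that the least
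admissible $L_0$ is at most $3$. Whether it equals $2$ is precisely the question of \cite{BDG}.
\end{remark}

\end{document}
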